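\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\yKh}{\mathit{yKh}}
\newcommand{\yC}{\mathit{yC}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\title{Functoriality of $y$-ified Khovanov homology:\\ cobordisms of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

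\begin{abstract}
The $y$-ification of Khovanov homology is a deformation with one variable for each link component. It carries an operator $\e$, which is known to commute with the maps of knot concordances. We prove that the $y$-ification is functorial for all oriented link cobordisms, with no sign ambiguity. We also prove that the map of a genus $g$ cobordism is killed by $g+1$ commutators with $\e$, and that this is sharp. This gives a genus bound that refines Rasmussen's.
\end{abstract}

\section{Introduction}\label{sec:intro}

Batson and Seed \cite{BS} deformed Khovanov's complex \cite{Kho00} by assigning a weight to each component of a link, and obtained a spectral sequence that splits the link. Gorsky and Hogancamp \cite{GH} introduced a deformation of this kind for HOMFLY-PT homology, with formal variables $y_i$ as weights, and called it the \textit{$y$-ification}. Gorsky, Hogancamp and Mellit \cite{GHM} found an action of $\mathfrak{sl}_2$ on it. Sano \cite{San26a} then constructed the $y$-ified Khovanov homology $\yKh$ and an operator $\e$ on it, of bidegree $(-2,-4)$. For a knot, $\e$ acts on ordinary Khovanov homology.

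Ordinary Khovanov homology is functorial for link cobordisms up to sign \cite{Jac,BN}, and the sign can be removed \cite{Cap,CMW,Bla,San20}. Less is known about the deformation. Gujral and Levine \cite{GL} assigned maps of Batson--Seed complexes to movies. Recently Sano \cite{San26b} treated connected cobordisms of genus $0$, using Koszul duality and auxiliary trees. He proved that knot concordances commute with $\e$, and deduced that $29$ knots of previously unknown status are not slice; see also \cite{Con} for the Conway knot. To our knowledge, two basic questions have remained open. Is $\yKh$ a functor on isotopy classes of link cobordisms? And how does $\e$ interact with cobordisms of positive genus? We answer both.

Fix a finite set $I$. A link or a cobordism is \textit{$I$-colored} if each of its components is labeled by an element of $I$. An $I$-colored link diagram $D$ has a $y$-ified complex $\yC_I(D)$, with one variable $y_i$ for each color.

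\begin{theorem}\label{thm:functor}
Every $I$-colored cobordism $S\colon D\to D'$ induces a chain map
\[
\yC_I(S)\colon \yC_I(D)\to \yC_I(D'),
\]
linear in the variables $y_i$, which reduces to the Khovanov map at $y=0$. These maps respect composition. The homotopy class of $\yC_I(S)$, including its sign, depends only on the isotopy class of $S$ rel boundary.
\end{theorem}

\begin{corollary}\label{cor:BS}
The Batson--Seed spectral sequence is strictly functorial, from the Khovanov page on, for cobordisms that carry a weight on each component.
\end{corollary}

Write $\yKh(L)$ for the homology obtained by giving each component of $L$ its own color. This is the module on which $\e$ acts. Suppose that each component of $S\colon L\to L'$ has exactly one boundary circle in $L'$. Then $S$ is colored by the components of $L'$, and it induces a map $\yKh(S)\colon\yKh(L)\to\yKh(L')$. For a map $F$ between these modules, put $\ad_\e(F)=\e F-F\e$.

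\begin{theorem}\label{thm:genus}
Let $S$ be as above, and let $g$ be the sum of the genera of its components. Then
\[
\ad_\e^{\,g+1}\bigl(\yKh(S)\bigr)=0.
\]
In particular, $\ad_\e^{\,g+1}(\Kh(S))=0$ for every connected genus $g$ cobordism between knots. For no $g$ can the exponent $g+1$ be lowered.
\end{theorem}

The vanishing holds over any commutative ring and in the equivariant theories. For a knot concordance it is Sano's theorem \cite[Theorem 1]{San26b}, which our proof does not use. For link concordances it extends his slice obstruction \cite[Theorem 2]{San26b} from knots to links.

\begin{corollary}\label{cor:slice}
If $L$ is smoothly concordant to an unlink $U$, then $\yKh(U)$ is a bigraded direct summand of $\yKh(L)$, compatibly with $\e$, the variables $y_i$ and the dot operators.
\end{corollary}

In positive genus, Theorem \ref{thm:genus} constrains the cobordisms for which Rasmussen's inequality $s(K)-s(K')\le 2g$ is an equality.

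\begin{theorem}\label{thm:w}
There is a smooth concordance invariant $w(K)\in\ZZ_{\ge0}$ with the following properties.
\begin{enumerate}
\item If there is a connected cobordism of genus $g$ from $K$ to $K'$ and $s(K)-s(K')=2g$, then $w(K)-w(K')\le g$.
\item $w(T_{2,2n+1})=n$ for all $n\geq 0$.
\item $\Kh^{2k,\,s(K)-1+4k}(K;\QQ)\neq0$ for $0\le k\le w(K)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:torus}
Let $s(K)=2m\ge0$, and suppose that a connected cobordism of genus $n-m$ joins $T_{2,2n+1}$ to $K$. Then $\Kh^{2k,\,2m-1+4k}(K;\QQ)\ne0$ for $0\le k\le m$, and $\dim\Kh(K;\QQ)\ge 2m+2$.
\end{corollary}

Concordances from two-strand torus knots, which is the case $n=m$, were studied in \cite{ISST} and \cite[Theorem 5.44]{San26b}.

Section \ref{sec:prelim} sets up the $y$-ified complex and states the results that we quote. In Section \ref{sec:lift} we lift the elementary cobordism maps and compute their commutators with $\e$. Section \ref{sec:proof} contains the proofs of the statements above.

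\section{Preliminaries}\label{sec:prelim}

Links lie in $\RR^3$ and cobordisms lie in $\RR^3\times[0,1]$. Both are smooth and oriented, and cobordisms are presented by movies. Let $R=\ZZ[h,t]$, and let $A=R[X]/(X^2-hX-t)$ be the Frobenius algebra with counit $1\mapsto0$, $X\mapsto1$ \cite{Kho06}. All our identities are proved up to chain homotopy over $R$, so they survive any base change. We write $\Kh$ for the theory with $h=t=0$.

For a tangle diagram $T$, let $([T],d)$ be Bar-Natan's complex \cite{BN} in the category of dotted cobordisms for $A$. For a link diagram $D$, let $C(D)$ be the associated complex of $R$-modules. Bidegrees are written (homological, quantum), and a dot has bidegree $(0,-2)$. Commutators are graded. If $f$ maps one complex to another and $P$ is an operator defined on both, then $[P,f]$ means $Pf\mp fP$.

\begin{definition}
Shade the regions of a link diagram as a checkerboard, leaving the unbounded region white. A tangle inside the diagram inherits this shading. For an edge $p$, let $X_p$ be the operator that puts a dot on $p$. Set $x_p=X_p$ if the region to the left of $p$ is black, and $x_p=h-X_p$ otherwise.
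\end{definition}

A \textit{passage} $\pi$ is one of the two strands through a crossing. Let $x_\pi^-$ and $x_\pi^+$ be the operators of its incoming and outgoing edges. The following homotopies appear in \cite{HN,BS,San26a}.

\begin{proposition}\label{prop:chi}
There are operators $\chi_\pi$ on $[T]$, of bidegree $(-1,-2)$, such that:
\begin{enumerate}
\item they anticommute, square to zero and commute with all dots;
\item $[d,\chi_\pi]=x_\pi^--x_\pi^+$;
\item if $\pi,\pi'$ are the two passages of a crossing, then
\[
\chi_\pi+\chi_{\pi'}=0,\qquad
(x_\pi^-+x_\pi^+)\chi_\pi+(x_{\pi'}^-+x_{\pi'}^+)\chi_{\pi'}=0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
On the complex of one crossing, let $\chi$ be the saddle from the $1$-resolution to the $0$-resolution. Extend it to $[T]$ by the Koszul sign rule. Operators of this form satisfy (1). By neck cutting, $[d,\chi]=X_p+X_q-h$, where $p,q$ are the two edges of either passage. These two edges have different colors on their left, and so do the two incoming edges of the crossing. Hence (2) holds with $\chi_\pi=\pm\chi$, and the two passages have opposite signs. The four dots $X_p$ at the crossing agree on the saddle. So $x_\pi^-\chi=x_{\pi'}^+\chi$ and $x_\pi^+\chi=x_{\pi'}^-\chi$, which completes (3).
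\end{proof}

\begin{definition}
A \textit{segment} $a$ is a path that follows the orientation of the diagram. Let $x_a^-$ and $x_a^+$ be the operators of its first and last edges. If $a$ runs through the passages $\pi_1,\dots,\pi_r$ in this order, put
\[
\xi_a=\sum_j\chi_{\pi_j},\qquad u_a=\sum_{j<k}\chi_{\pi_j}\chi_{\pi_k}.
\]
\end{definition}

If $a$ is the concatenation of $a_1,\dots,a_m$, then
\begin{equation}\label{eq:concat}
u_a=\sum_j u_{a_j}+\sum_{j<k}\xi_{a_j}\xi_{a_k}.
\end{equation}
By telescoping, the coefficient of $\chi_{\pi_j}$ in $[d,u_a]$ is $x_a^-+x_a^+-x_{\pi_j}^--x_{\pi_j}^+$. Proposition \ref{prop:chi} therefore gives
\begin{equation}\label{eq:du}
[d,\xi_a]=x_a^--x_a^+,\qquad
\Bigl[d,\sum_a u_a\Bigr]=\sum_a(x_a^-+x_a^+)\,\xi_a,
\end{equation}
where the sums run over any family of segments that covers each passage of $T$ exactly once.

\begin{definition}[\cite{San26a}]
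Let $T$ be $I$-colored, and let $R[y_I]$ be the polynomial ring on variables $y_i$, $i\in I$, of bidegree $(2,2)$. The \textit{$y$-ification} $y[T]$ is $[T]\otimes R[y_I]$ with the operator
\[
\dd=d+\sum_\pi y_{\mathrm{color}(\pi)}\,\chi_\pi .
\]
For a link diagram $D$, we write $\yC_I(D)=(C(D)\otimes R[y_I],\dd)$.
\end{definition}

By Proposition \ref{prop:chi}, $\dd^2$ is a sum of terms $\pm y_ix_p$, one for each endpoint $p$ of $T$. So $\dd^2=0$ for a link. Dots at the endpoints commute with every morphism. Hence, if $T$ and $T'$ have the same colored boundary, then $\Hom(y[T],y[T'])=\Hom([T],[T'])\otimes R[y_I]$ is a complex under $[\dd,-]$.

To treat saddles that split a component, we will need coefficients other than polynomials.

\begin{definition}
Let $D$ be a link diagram, with one variable $y_i$ for each component. A \textit{coefficient module} for $D$ is a module $M$ over the Weyl algebra generated over $R$ by the $y_i$ and $\partial_i=\partial/\partial y_i$. Put $\yC(D;M)=(C(D)\otimes M,\dd)$. Choose a base point on each component, with dot operator $x_i$. Regard the component as a segment $i$ from its base point to itself, and define
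\[
\e=\sum_i\,(u_i+2x_i\partial_i).
\]
When $M$ is the polynomial ring we write $\yC(D)$, and $\yKh(D)$ for its homology. Then $\e$ is the operator of \cite{San26a}, up to sign conventions.
\end{definition}

Homotopies that involve $\e$ are only required to be $R$-linear.

\begin{lemma}\label{lem:base}
The operator $\e$ is a chain map, and its homotopy class does not depend on the base points. For any components $i,j$, the chain map $\xi_i\xi_j$ is null-homotopic.
\end{lemma}

\begin{proof}
We have $[\dd,\partial_i]=-\xi_i$, and $[\dd,\sum u_i]=2\sum x_i\xi_i$ by \eqref{eq:du}. So $[\dd,\e]=0$. For any segment $a$,
\begin{equation}\label{eq:exact}
[\dd,\xi_a\partial_j]=(x_a^--x_a^+)\,\partial_j+\xi_a\xi_j .
\end{equation}
Taking $a=i$ proves the last claim. If the base point of component $j$ is moved along a segment $a$, then $u_j$ changes by $-2\xi_a\xi_j$, by \eqref{eq:concat}. Thus $\e$ changes by $-2$ times \eqref{eq:exact}.
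\end{proof}

\begin{remark}\label{rem:knot}
With only one color, $\dd=d$ by Proposition \ref{prop:chi}(3). So $\yKh(K)$ is a polynomial extension of the ordinary homology when $K$ is a knot. The ordinary homology is the part of $y$-degree $0$, and $\e$ preserves it.
\end{remark}

We close this section with four known results. Below, $\overline T\cup T'$ denotes the link obtained by gluing $T'$ to the mirror image of $T$ with reversed orientation.

\begin{proposition}[\cite{CS}, {\cite[Section 8]{BN}}]\label{prop:BN}
Movies of isotopic cobordisms are related by the fifteen Carter--Saito movie moves and by interchanges of distant moves. The two sides of a movie move induce maps of tangle complexes that are homotopic up to sign.
\end{proposition}

\begin{proposition}[duality, see \cite{CMW}]\label{prop:dual}
The complex $\Hom([T],[T'])$ is isomorphic to $C(\overline T\cup T')$, up to a shift of the quantum grading.
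\end{proposition}

\begin{proposition}[{\cite[Sections 2 and 3]{San20}}]\label{prop:sign}
For $(h,t)=(1,0)$ and integer coefficients, the homology of a link diagram $D$ is free on the canonical classes, one for each orientation. Let $[\alpha(D)]$ be the class of the given orientation. The maps of the elementary cobordisms can be multiplied by signs so that every cobordism $S\colon D\to D'$ without closed components sends $[\alpha(D)]$ to $[\alpha(D')]$ plus a combination of the other canonical classes.
\end{proposition}

\begin{proposition}[\cite{Ras,Kho06}]\label{prop:Ras}
For a knot $K$, let $H_t(K)$ be the homology over $\QQ[t]$ with $h=0$. Modulo torsion, it is free on two generators, of bidegrees $(0,s(K)\pm1)$. A connected cobordism of genus $g$ between knots induces a map of bidegree $(0,-2g)$, which becomes an isomorphism when $t$ is inverted.
\end{proposition}

\section{Lifting the maps}\label{sec:lift}

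We lift the map of each elementary cobordism and compare it with $\e$. Every elementary map commutes with $\e$ up to homotopy, provided that the coefficient modules are chosen suitably. Merges and splits call for different choices, so a split followed by a merge needs a separate computation.

\subsection{Lifts for Reidemeister moves}

The next lemma is a version of Bar-Natan's argument with simple tangles \cite[Section 8]{BN}. Sano \cite{San26b} lifts the Reidemeister maps by an argument of the same kind.

\begin{lemma}\label{lem:rigid}
Let $T,T'$ have the same colored boundary, and suppose that $\overline T\cup T'$ is an unlink. Then $\Hom(y[T],y[T'])$ has no homology in negative degrees, and setting $y=0$ gives an isomorphism
\[
H^0\Hom(y[T],y[T'])\cong H^0\Hom([T],[T']).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:dual}, the homology of $\Hom([T],[T'])$ lies in degree $0$. Filter $\Hom(y[T],y[T'])$ by the powers of the ideal $(y_i)_{i\in I}$. This filtration is finite in each homological degree, since $[T]$ and $[T']$ are bounded. Its $m$-th graded piece has homology only in degree $2m$, and its $0$-th piece is $\Hom([T],[T'])$. Both claims follow.
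\end{proof}

Let $T\to T'$ be a Reidemeister move in a disk, and give each strand $a$ of $T$ its own variable $y_a$. By Lemma \ref{lem:rigid}, Bar-Natan's map lifts to a chain map $f\colon y[T]\to y[T']$ of bidegree $(0,0)$, unique up to homotopy. For a move $D\to D'$ of link diagrams, we extend $f$ by the identity outside the disk. We then replace each $y_a$ by the variable of the component, or of the color, to which $a$ belongs.

\begin{proposition}\label{prop:R}
For any coefficient module $M$, the map $f\colon\yC(D;M)\to\yC(D';M)$ commutes with $\e$ up to homotopy.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:base} we may put the base points outside the disk. Cut the diagram into segments at the base points and along the boundary of the disk. For the moment, give every segment $a$ its own variable $y_a$. Then $\dd^2$ need not vanish, but $[\dd,f]=0$ still holds. Put $f_a=\partial f/\partial y_a$, which is zero if $a$ lies outside the disk. Differentiating $[\dd,f]=0$ gives
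\begin{equation}\label{eq:der}
[\dd,f_a]=-[\xi_a,f].
\end{equation}
We write $\equiv$ for equality modulo terms of the form $[\dd,-]$.

First consider
\[
G=\sum_a\bigl([u_a,f]+(x_a^-+x_a^+)f_a\bigr).
\]
The outer segments contribute nothing, so $G$ comes from $\Hom(y[T],y[T'])$. It is a cycle by \eqref{eq:du} and \eqref{eq:der}, and it has homological degree $-2$. So $G\equiv0$ by Lemma \ref{lem:rigid}.

Next put $\delta_a=x_a^--x_a^+=[\dd,\xi_a]$. From \eqref{eq:der},
\[
[\dd,\ \xi_af_b-f_a\xi_b]=\delta_af_b-\delta_bf_a+[\xi_a\xi_b,f].
\]
Sum this over the pairs $a<b$ of segments of a component $i$, ordered from its base point. Since $\sum_{b>a}\delta_b=x_a^+-x_i$ and $\sum_{b<a}\delta_b=x_i-x_a^-$, we get
\[
\sum_{a<b}[\xi_a\xi_b,f]\equiv\sum_{a\subset i}(x_a^-+x_a^+-2x_i)f_a .
\]
Together with \eqref{eq:concat} and $G\equiv0$, this gives
\[
\Bigl[\sum_iu_i,\,f\Bigr]\equiv-2\sum_ix_i\sum_{a\subset i}f_a .
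\]
Now set $y_a=y_i$ for all $a\subset i$. By the chain rule, $\sum_{a\subset i}f_a$ becomes $[\partial_i,f]$. Hence $[\e,f]\equiv0$.
\end{proof}

\subsection{Lifts for Morse moves}

The map $m\colon C(D)\to C(D')$ of a Morse move is supported away from the crossings, so it commutes with every $\chi_\pi$. For an $I$-colored move, $m\otimes1$ is therefore a chain map $\yC_I(D)\to\yC_I(D')$. When each component has its own variable, we have the following.

\begin{proposition}\label{prop:M}
Let $M,M'$ be coefficient modules for $D,D'$. Let $\varphi\colon M\to M'$ be an $R$-linear map that commutes with $y_i$ and $\partial_i$ for every component $i$ not involved in the move. Assume further:
\begin{itemize}
\item for the birth of a circle $0$, that $\partial_0\varphi=0$;
\item for the death of a circle $0$, that $\varphi\partial_0=0$;
\item for a merge of components $1,2$ into $0$, that $\varphi y_1=\varphi y_2=y_0\varphi$ and $\varphi(\partial_1+\partial_2)=\partial_0\varphi$;
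\item for a split of a component $0$ into $1,2$, that $y_1\varphi=y_2\varphi=\varphi y_0$ and $(\partial_1+\partial_2)\varphi=\varphi\partial_0$.
\end{itemize}
Then $F=m\otimes\varphi$ is a chain map, and it commutes with $\e$ up to homotopy.
\end{proposition}

\begin{proof}
The conditions on the $y_i$ make $F$ a chain map. A circle that is born or dies has no crossings. It contributes only $2x_0\partial_0$ to $\e$, so $[\e,F]=0$ in these two cases.

For a saddle, put the base points of $0,1,2$ at the saddle. The operators $x_0,x_1,x_2$ then agree on $m$, so the terms containing derivatives cancel in $[\e,F]$. By \eqref{eq:concat} we have $u_0=u_1+u_2\pm\xi_1\xi_2$. Thus $[\e,F]$ equals $\pm F\xi_1\xi_2$ for a merge, and $\mp\xi_1\xi_2F$ for a split. In both cases $\xi_1\xi_2$ acts on the complex in which $1$ and $2$ are components. There it is null-homotopic by Lemma \ref{lem:base}.
\end{proof}

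\subsection{Lifted cobordism maps}

\begin{definition}\label{def:map}
For a movie of an $I$-colored cobordism $S$, let $\yC_I(S)$ be the composite of the lifts above, each multiplied by the sign of Proposition \ref{prop:sign}.

Suppose that each component of $S\colon D\to D'$ has exactly one boundary circle in $D'$, and let $I$ be the set of components of $D'$. Define $\yC(S)\colon\yC(D)\to\yC(D')$ by first replacing the variable of each component of $D$ by that of its color, and then applying $\yC_I(S)$.
\end{definition}

\begin{proposition}\label{prop:zero}
The map $\yC(S)$ commutes with $\e$ up to homotopy in each of the following cases:
\begin{enumerate}
\item $S$ consists of births, Reidemeister moves and merges;
\item $S$ is a link concordance that consists of Reidemeister moves and splits, followed by deaths.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) At each level, take $M$ to be the polynomial ring on the components of that level. For a birth let $\varphi$ be the inclusion, and for a merge let $\varphi$ set the two variables equal. The composite of the resulting maps is $\pm\yC(S)$, so Propositions \ref{prop:R} and \ref{prop:M} apply.

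(2) Just before the deaths, the link consists of the components $i\in I$ of $D'$ and the dying circles $O_1,\dots,O_k$. Put $z_j=y_{O_j}-y_{\mathrm{color}(O_j)}$, and use $(y_i,z_j)$ as coordinates. In these coordinates, consider the coefficient module
\[
N=R[y_I]\otimes R[\partial_{z_1},\dots,\partial_{z_k}].
\]
Here $\partial_{z_j}$ acts by multiplication, and $z_j$ acts by $[\partial_{z_j},z_j]=1$ and $z_j\cdot1=0$. Note that $\partial_{z_j}$ is the original $\partial_{O_j}$. The derivative in $y_i$ in the new coordinates is the sum of the original derivatives over all components of color $i$.

Each component at an earlier level splits into a set $B$ of components at this last level. For the earlier level, take the submodule of $N$ killed by all $y_a-y_b$ with $a,b$ in a common set $B$. This is a coefficient module: the variable of $B$ acts as any $y_a$ with $a\in B$, and its derivative acts as $\sum_{a\in B}\partial_a$. For a split, let $\varphi$ be the inclusion. For the death of $O_j$, let $\varphi$ be the quotient by the image of $\partial_{O_j}$. The hypotheses of Proposition \ref{prop:M} hold at every step, so the composite commutes with $\e$ up to homotopy.

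The first coefficient module contains $R[y_I]\otimes1$ as a submodule, and the last one is $R[y_I]$. Both carry the standard action. On $R[y_I]\otimes1$, every variable acts as the variable of its color. Hence the composite restricts to $\pm\yC(S)$ on $C(D)\otimes R[y_I]\otimes1$.
\end{proof}

\begin{proposition}\label{prop:one}
Let $S\colon D\to D'$ consist of two planar saddles whose four feet lie on one component of $D$ and alternate along it. Then, for suitable base points, $\ad_\e^{\,2}(\yC(S))=0$.
\end{proposition}

\begin{proof}
The two diagrams have the same passages, and $F=\yC(S)$ commutes with all $\chi_\pi$, $y_i$ and $\partial_i$. The feet cut the component into segments $a_1,a_2,a_3,a_4$, in this order. In $D'$ these segments again form one component, now in the order $a_1,a_4,a_3,a_2$. Put the base point at the start of $a_1$, just outside the saddle, and use the same base points for $D$ and $D'$. By \eqref{eq:concat},
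\[
\ad_\e(F)=F\omega,\qquad
\omega=-2\,(\xi_{a_2}+\xi_{a_3})(\xi_{a_3}+\xi_{a_4}).
\]
The operator $\omega$ commutes with $\e$, and $\omega^2=0$, both by Proposition \ref{prop:chi}(1). Hence $\ad_\e^{\,2}(F)=F\omega^2=0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:functor}]
Only the isotopy invariance needs proof. Let $S,S'$ differ by a movie move, whose two sides run from a tangle $T$ to a tangle $T'$. In each of the fifteen moves, the local surface consists of disks lying at different heights above the plane, and each disk has unknotted boundary. So $\overline T\cup T'$ is an unlink. By Proposition \ref{prop:BN}, the two local maps $y[T]\to y[T']$ are homotopic up to sign at $y=0$. By Lemma \ref{lem:rigid}, they are themselves homotopic up to sign. Thus
\[
\yC_I(S)\simeq\varepsilon\,\yC_I(S'),\qquad\varepsilon=\pm1 .
\]
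The same holds for an interchange of distant moves, since the lifts are local up to sign.

The sign is determined as in \cite{San20}. Set $y=0$ and $(h,t)=(1,0)$. We may assume that $S$ and $S'$ consist only of the frames affected by the move, so that neither has a closed component. By Proposition \ref{prop:sign}, the coefficient of $[\alpha(D')]$ in the image of $[\alpha(D)]$ is $1$ for both maps. Hence $\varepsilon=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BS}]
Setting $h=t=0$ and substituting the weights for the $y_i$ gives the Batson--Seed complex, filtered by the quantum grading \cite{San26a}. Our maps and homotopies can be taken homogeneous, of quantum degree equal to the Euler characteristic of $S$. So they specialize to filtered maps and filtered homotopies of that degree. Maps related by such a homotopy agree on the homology of the associated graded complex, which is Khovanov homology, and on all later pages.
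\end{proof}

For the sharpness in Theorem \ref{thm:genus} and for Theorem \ref{thm:w}, we need one definition and one computation.

\begin{definition}\label{def:Lee}
A \textit{Lee class} of a knot $K$ is the image in $\Kh(K;\QQ)$ of a non-torsion element of $H_t(K)$ of bidegree $(0,s(K)-1)$.
\end{definition}

Since $t$ has quantum degree $-4$, Proposition \ref{prop:Ras} shows that such an element is not divisible by $t$. So every Lee class is nonzero. The same proposition shows that a connected cobordism from $K$ to $K'$ of genus $(s(K)-s(K'))/2$ sends Lee classes to Lee classes.

\begin{lemma}\label{lem:torus}
The Lee classes of $T_{2,2n+1}$ lie in the image of $\e^n$.
\end{lemma}

\begin{proof}
Let $n\ge1$ and $N=2n+1$, and take the closure of the $2$-braid $\sigma_1^N$, with $h=t=0$. Here $s=2n$. The chain group in bidegree $(0,2n-1)$ is spanned by $X\otimes X$, so every Lee class is a multiple of its class.

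The knot runs twice through the crossings $1,\dots,N$. Let $\eta_1,\dots,\eta_N$ be the operators $\chi_\pi$ of the first round. Those of the second round are $-\eta_1,\dots,-\eta_N$. So $\e=2\sum_{i<j}\eta_i\eta_j$ on the ordinary complex. A skew matrix of even size with all entries $1$ above the diagonal has Pfaffian $1$, and therefore
\[
\e^n=2^n\,n!\sum_{i=1}^N\eta_1\cdots\widehat{\eta_i}\cdots\eta_N .
\]

The all-$1$ resolution consists of circles $Z_1,\dots,Z_N$, where crossing $i$ joins $Z_i$ to $Z_{i+1}$, with indices mod $N$. Let $X_i$ be the dot on $Z_i$. In the resolution whose only $0$ is at crossing $i$, let $v_i$ be the generator with $X$ on the circle coming from $Z_1$ and $1$ on the others. Choose its sign so that $dv_i=X_1(X_i+X_{i+1})$. Put $v=\sum_i(-1)^{i-1}v_i$. As $N$ is odd, $dv=2X_1^2=0$.

Only the $i$-th monomial of $\e^n$ acts nontrivially on $v_i$. It is a connected genus $0$ cobordism from $2n$ circles to two circles, so it sends $v_i$ to $\pm X\otimes X$. A sum of $N$ signs is odd. Hence $\e^nv$ is a nonzero multiple of $X\otimes X$.
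\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
By Theorem \ref{thm:functor} we may isotope $S$. Arrange that all births come first and all deaths last, and that the saddles are disjoint bands, which can be attached in any order \cite{KSS}.

In each component of $S$, attach first a tree of bands that merges its incoming and newborn circles into one circle. Then, reading the rest of the movie backwards, choose a tree of bands that merges the dying circles into the outgoing circle, and attach these bands last. This splits off a first piece as in Proposition \ref{prop:zero}(1) and a last piece as in Proposition \ref{prop:zero}(2).

In a component of genus $g_i$ there remain $2g_i$ bands, which turn one circle into one circle. If $g_i>0$, two of them have alternating feet, since otherwise the result would have $2g_i+1$ circles. Attach these two first, after Reidemeister moves that make both of them planar saddles, and repeat.

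Thus $\yKh(S)$ is a composite of maps killed by $\ad_\e$ and of $g$ maps which, by Proposition \ref{prop:one} and Lemma \ref{lem:base}, are killed by $\ad_\e^{\,2}$. The Leibniz rule
\[
\ad_\e(GF)=\ad_\e(G)\,F+G\,\ad_\e(F)
\]
now gives $\ad_\e^{\,g+1}(\yKh(S))=0$.

For a connected cobordism between knots there is only one color. Then $\dd=d$, and by uniqueness the lifts are homotopic to the ordinary maps. The statement for $\Kh(S)$ follows from Remark \ref{rem:knot}.

Finally, let $S$ be a connected genus $g$ cobordism from $T_{2,2g+1}$ to the unknot, and let $F=\Kh(S)$ over $\QQ$. Since $\e$ vanishes on the Khovanov homology of the unknot, $\ad_\e^{\,g}(F)=(-1)^gF\e^g$. This is nonzero by Lemma \ref{lem:torus}, because $F$ sends Lee classes to Lee classes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slice}]
A concordance and its reverse give maps
\[
\yKh(U)\to\yKh(L)\to\yKh(U).
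\]
They are linear in the $y_i$, and they commute with $\e$ by Theorem \ref{thm:genus}. They commute with the $x_i$ because, by \eqref{eq:du}, a dot can be moved off each elementary move up to homotopy. If $U$ has $\ell$ components, then $\yKh(U)=A^{\otimes\ell}[y_1,\dots,y_\ell]$. The composite is an endomorphism of this ring as a module over itself, of bidegree $(0,0)$. So it is multiplication by an integer, and the integer is $1$ by Proposition \ref{prop:sign}. Since $\yC(U)$ has zero differential, the composite remains the identity after any base change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:w}]
Let $w(K)$ be the largest $k$ such that the image of $\e^k$ on $\Kh(K;\QQ)$ contains a Lee class. It is finite, since $\e$ has bidegree $(-2,-4)$ and Lee classes are nonzero. The same two facts give (3). Lemma \ref{lem:torus} gives $w(T_{2,2n+1})\ge n$. Equality holds since the homology vanishes above degree $2n+1$. This proves (2).

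For (1), let $F$ be the map of the cobordism and let $k=w(K)$. We may assume $k\ge g$. Since $F\e=\e F-\ad_\e(F)$, Theorem \ref{thm:genus} gives
\[
F\e^k=\sum_{j=0}^{g}(-1)^j\binom kj\,\e^{k-j}\ad_\e^{\,j}(F).
\]
So $F$ sends the image of $\e^k$ into the image of $\e^{k-g}$. It also sends Lee classes to Lee classes. Hence $w(K')\ge k-g$. The case $g=0$, applied in both directions, shows that $w$ is a concordance invariant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
Parts (1) and (2) of Theorem \ref{thm:w} give $w(K)\ge m$, and part (3) gives the stated nonzero groups. In addition, $\Kh^{0,2m+1}(K;\QQ)\neq0$ by Proposition \ref{prop:Ras}. So the part of even homological degree has dimension at least $m+2$. The Euler characteristic is $2$, so the odd part has dimension at least $m$.
\end{proof}

\begin{remark}
The bound is strictly stronger than Rasmussen's. The knot $T_{3,4}$ has $s=6$, and its Khovanov homology vanishes above homological degree $5$. By Corollary \ref{cor:torus}, for $n\ge3$ every connected cobordism between $T_{2,2n+1}$ and $T_{3,4}$ has genus at least $n-2$. The invariant $s$, like every slice-torus invariant, gives only $n-3$. This particular inequality is already known from the invariant $\Upsilon$ of knot Floer homology \cite{OSS,FK}. We do not know whether $w$ gives genus bounds that knot Floer homology does not.
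\end{remark}

\end{document}
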